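\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Cutoff for rook placements on Ferrers boards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diaconis and Shahshahani proved that the random transposition walk on
the symmetric group has a cutoff.  Hanlon diagonalized the analogous
walk on the rook placements of a Ferrers board.  Blumberg used his
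eigenvalues to study cutoff, but only for certain boards with two
column heights, and asked what happens for other boards.  We answer
this question for all Ferrers boards.  We give explicit formulas for
the total variation and chi-squared mixing times, with an error term of
optimal order, in terms of the excursions of the boundary path.  It
follows that there is total variation cutoff exactly when the product
of the spectral gap and the mixing time tends to infinity.  We also
characterize the boards for which the two mixing times have the same
order, answering another of Blumberg's questions.  Some open problems
close the paper.
\end{abstract}

\section{Introduction}

The model for our results is the theorem of Diaconis and
Shahshahani~\cite{ds} on random transpositions.  We begin with the
notation needed to phrase it in terms of rooks.  Given integers
$b_1\le\dots\le b_n=n$ with $b_j\ge j$, the \emph{Ferrers board}
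$B=(b_1,\dots,b_n)$ is the part of the $n\times n$ chessboard whose
$j$th column has height $b_j$.  A \emph{placement} is a set of $n$
nonattacking rooks on $B$, or equivalently a permutation
$\si\in\fS_n$ with $\si(j)\le b_j$ for all $j$.  Let $\Om$ be the set
of placements and $\pi$ the uniform distribution on $\Om$.  Filling the
columns from left to right gives
$$
|\Om|=\prod_{j=1}^n(b_j-j+1),
$$
a special case of the Factorization Theorem of Goldman, Joichi, and
White~\cite{gjw}.  A rook belonging to every placement can be deleted
along with its row and column, so we will assume that there are no such
rooks.

A \emph{switch} exchanges the rows of two rooks, provided both stay on
$B$.  The rook in column $j$ can be switched with exactly $b_j-j$ of
the rooks to its right.  So every placement admits
$$
\De=\sum_{j=1}^n(b_j-j)
$$
switches.  Any placement can be turned into any other by correcting the
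columns from left to right.  Our running example will be
$B=(2,5,5,6,6,6)$, shown in Figure~\ref{fig}, which has $|\Om|=144$ and
$\De=9$.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.5]
\draw (0,0) grid (1,2);
\draw (1,0) grid (3,5);
\draw (3,0) grid (6,6);
\end{tikzpicture}
\hspace{40pt}
\begin{tikzpicture}[scale=.6]
\draw (0,0)--(12,0);
\draw[very thick] (0,0)--(2,2)--(3,1)--(6,4)--(8,2)--(9,3)--(12,0);
\draw[dashed] (.5,.5)--(11.5,.5) (1.5,1.5)--(2.5,1.5)
 (3.5,1.5)--(10.5,1.5) (4.5,2.5)--(7.5,2.5) (8.5,2.5)--(9.5,2.5)
 (5.5,3.5)--(6.5,3.5);
\foreach \x in {0,2,6,9,12} \draw (\x,-.5) node {\small $\x$};
\end{tikzpicture}
\caption{The board $(2,5,5,6,6,6)$, its path, and its six excursions
\label{fig}}
\end{center}
\end{figure}

Let $L$ be the generator of the continuous-time walk on $\Om$ in which
each available switch occurs at rate one.  The corresponding
discrete-time walk has transition matrix $K=I+L/\La$, where
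$\La=\De+n/2$.  For distributions $\mu,\nu$ we write
$\|\mu-\nu\|=\frac12\sum|\mu-\nu|$ and
$\chi^2(\mu,\nu)=\sum(\mu-\nu)^2/\nu$.  The \emph{total variation} and
\emph{chi-squared distances} at time $t$ are
$$
d_1(t)=\max_{\si\in\Om}\|\delta_\si e^{tL}-\pi\|
\quad\text{and}\quad
d_2(t)=\max_{\si\in\Om}\chi^2(\delta_\si e^{tL},\pi)^{1/2},
$$
and the \emph{mixing times} are $t_i(\ep)=\min\{t\ge0: d_i(t)\le\ep\}$.
Recall that $2d_1\le d_2$.  A sequence of boards has \emph{cutoff} in
the distance $d_i$ if $t_i(\ep)/t_i(\ep')\to1$ for all
$\ep,\ep'\in(0,1)$.  The same terms apply to $K$.

\begin{thm}[\cite{ds}]
\label{ds}
For the square boards $B=(n,\dots,n)$, the walk $K$ has cutoff in both
distances at time $\frac12n\log n$.\qed
\end{thm}

Hanlon~\cite{han} found the eigenvalues and eigenvectors of the walk
for every Ferrers board.  The walk also arises in permutation tests for
truncated data; see Diaconis, Graham, and Holmes~\cite{dgh}.  A
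conjecture of Diaconis and Hanlon about cutoff for one family of boards
was resolved by Blumberg as part of the following result.  Let
$B(n,f,g)$ be the board with $g$ columns of height $f$ and $n-g$
columns of height $n$, where $1\le g\le f<n$.

\begin{thm}[\cite{blu}]
\label{blu}
Consider the walk $K$ on $B(n,f,g)$, where $f\to\infty$ and $f/n\to0$.
\begin{enumerate}
\item[(i)] There is chi-squared cutoff at time $\La\log(fg)/(2f)$.
\item[(ii)] If $\liminf g/f>0$, then the total variation mixing time
is asymptotic to the same quantity.
\item[(iii)] If $g=1$ and $f\le n/(5\log n)$, then the total variation
mixing time has order $\La/f$ and there is no total variation
cutoff.\qed
\end{enumerate}
\end{thm}

Blumberg asked whether these hypotheses can be relaxed, what happens
for other Ferrers boards, and under which conditions the two mixing
times have the same order.  Her approach meets two obstacles in
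general.  The walk need not be vertex transitive, so the eigenvalues
alone do not give $d_2$.  And, as (iii) shows, knowing $d_2$ does not
locate the total variation mixing time.  Other work on switch chains
does not answer these questions.  Dyer, Jerrum, and M\"uller~\cite{djm}
proved a polynomial bound for a larger class of boards.  Kortchemski,
Bu\v{s}i\'c, and Massouli\'e~\cite{kbm} recently proved cutoff for the
projection which only counts the rooks in each of a fixed number of
rectangular blocks.

We will answer Blumberg's questions for arbitrary Ferrers boards.  The
next section states our main theorem, which gives both mixing times in
terms of the boundary path of $B$.  In Section~\ref{loc} we attach a
random transposition shuffle to each point of this path and show that
these shuffles commute.  This lets us compare the walk with $\pi$ one
point at a time, much as the placements are counted one column at a
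time.  The resulting upper bound is proved in Section~\ref{up}, and the
matching lower bound in Section~\ref{low}.  In Section~\ref{cut} we
derive criteria for cutoff, transfer them to discrete time, and return
to Theorem~\ref{blu}.  Section~\ref{oq} lists some problems which
remain.

\section{The Mixing Theorem}

To state our result we encode $B$ by the path
$$
U^{b_1}D\,U^{b_2-b_1}D\cdots U^{b_n-b_{n-1}}D
$$
of up steps $U$ and down steps $D$.  Its \emph{points} are
$0,1,\dots,2n$, and the \emph{height} $h_s\ge0$ of the point $s$ is the
number of $U$'s minus the number of $D$'s among the first $s$ steps.  A
\emph{peak} is a point between a $U$ and the $D$ directly after it.
Let
$$
\ga=\text{the smallest height of a peak.}
$$
A peak of height one would force a rook, so $\ga\ge2$.

Identify row $i$ with the $i$th up step and column $j$ with the $j$th
down step.  A square lies in $B$ exactly when its up step precedes its
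down step.  So a rook is an \emph{arc} joining an up step to a later
down step, and a placement is a set of $n$ arcs using every step.  An
arc \emph{covers} the points between its two steps.  Two facts are
immediate.  In every placement exactly $h_s$ arcs cover $s$.  And two
rooks can be switched if and only if their arcs \emph{overlap}, that
is, cover a common point.

Each up step begins an \emph{excursion} $E$, which continues until the
path first returns to the height at which that step started.  There are
$n$ excursions, and any two are either nested or \emph{disjoint},
meaning that they share no step.  The \emph{top} of $E$ is the greatest
height it reaches, and its \emph{depth} is its top minus its starting
height.  Its \emph{excess} is its number of up steps minus its depth.
Our key statistic is
$$
N(x)=\text{the number of excursions whose top is at most $x$.}
$$
In Figure~\ref{fig}, dashed lines join the first and last steps of each
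excursion.  We have $\ga=2$, $N(2)=1$, $N(3)=2$, and $N(4)=6$.  The
excursion from point $3$ to point $11$ has top $4$, depth $3$, and
excess $1$.

Finally, with $x$ ranging over the heights of the peaks, let
$$
\tau_1=\max_x\ \min\left\{\frac{\log N(x)}{x},\
\frac{\log(xN(x))}{2x}\right\}
\quad\text{and}\quad
\tau_2=\max_x\ \frac{\log(xN(x))}{2x}.
$$

\begin{thm}[Mixing Theorem]
\label{main}
For each $\ep\in(0,1)$ there is a constant $C_\ep$ such that, for every
Ferrers board and for $i=1,2$,
$$
|t_i(\ep)-\tau_i|\le C_\ep\,\frac{\log(2+\ga\tau_i)}{\ga}.
$$
\end{thm}

We will see that $\ga$ is the spectral gap, and that the logarithm in
the error term cannot be removed.  For a first illustration, take the
band $b_j=\min\{j+h-1,n\}$ where $2\le h\le n$.  All its peaks have
height $h$, so
$$
\tau_1=\tau_2=\frac{\log(hn)}{2h}.
$$
Thus there is cutoff as $n\to\infty$, however $h$ varies.  When $h=n$
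we have $\La=n^2/2$, and $\La\tau_i$ is the time in Theorem~\ref{ds}.
When $h=2$ the walk is the one on the hypercube of dimension $n-1$.

The proof will be expressed in terms of the functions
$$
\phi_1(x,t)=\min\{e^{-xt},\,xe^{-2xt}\}
\quad\text{and}\quad
\phi_2(x,t)=xe^{-2xt}.
$$
The definition of $\tau_i$ says precisely that
\begin{equation}
\label{tau}
N(x)\,\phi_i(x,\tau_i)\le1
\end{equation}
for every peak height $x$, with equality when $x$ attains the maximum.

\section{Local shuffles}
\label{loc}

Fix a point $s$.  Put two placements in the same \emph{$s$-class} if
they have the same arcs not covering $s$.  An $s$-class consists of all
bijections between a fixed set of $h_s$ up steps and a fixed set of
$h_s$ down steps, so it is a copy of $\fS_{h_s}$.  Let $Q_s$ be the
stochastic matrix which averages over $s$-classes.  Let $L_s$ be the
generator which switches each pair of arcs covering $s$ at rate one.
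On each $s$-class, $L_s$ is the random transposition shuffle.  Note
that $L-L_s$ is also a Markov generator, since it performs the
remaining switches.

The next lemma is in the spirit of Hanlon's diagonalization~\cite{han},
although we will not need his eigenvalues or eigenvectors.

\begin{lem}
\label{comm}
The matrices $L$, $L_s$, and $Q_s$, for $0\le s\le 2n$, all commute.
\end{lem}

\begin{proof}
We have $L_sQ_s=Q_sL_s=0$.  Now take points $r<s$.  Consider placements
together with a numbering of the arcs covering $r$ and a separate
numbering of the arcs covering $s$.  Cut the arcs at $r$ and $s$,
writing the number on both sides of each cut.  This identifies such an
object with a triple consisting of a left, a middle, and a right piece,
and the pieces can be chosen independently.  Let $\fS_{h_r}$ act by
permuting the numbers on the left piece only, and let $\fS_{h_s}$ act
likewise on the right piece.  These actions commute.

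Regard a function $\psi$ on $\Om$ as a function on triples.  Summing
its translates by all transpositions in $\fS_{h_r}$ gives
$(L_r+\binom{h_r}{2}I)\psi$, whatever the numberings are.  Averaging
over all of $\fS_{h_r}$ gives $Q_r\psi$.  The same holds at $s$, so
$L_r$ and $Q_r$ commute with $L_s$ and $Q_s$.

Finally, sort the overlapping pairs of arcs by their leftmost common
point.  This gives $L=\sum_s(L_s-L_{s-1})$, where $s$ runs over the
points which follow an up step.  So $L$ commutes with the other
matrices.
\end{proof}

We will add up errors coming from many points.  Total variation loses
too much when this is done, while $\chi^2$ is too sensitive to rare
events.  So we use Le Cam's divergence
$$
V(\mu,\nu)=\sum\frac{(\mu-\nu)^2}{\mu+\nu},
$$
with $0/0=0$.  By Cauchy--Schwarz and termwise comparison,
\begin{equation}
\label{V}
2\|\mu-\nu\|^2\le V(\mu,\nu)\le\min\{2\|\mu-\nu\|,\ \chi^2(\mu,\nu)\}.
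\end{equation}
The following is a variant of the approximate chain rule for squared
Hellinger distance due to Jayram~\cite{jay}; see also
\cite[Lemma D.2]{fhqr}.

\begin{lem}
\label{chain}
For any distribution $\mu$ on $\Om$ and any point $s$,
$$
V(\mu,\pi)\le V(\mu Q_s,\pi)+4V(\mu,\mu Q_s).
$$
\end{lem}

\begin{proof}
Let $p=1/|\Om|$ and $\Psi(y)=(y-p)^2/(y+p)=y-3p+4p^2/(y+p)$.  For
$y,c\ge0$,
$$
\Psi(y)-\Psi(c)-\Psi'(c)(y-c)=\frac{4p^2(y-c)^2}{(c+p)^2(y+p)}
\le\frac{4(y-c)^2}{y+c},
$$
because $p(y+c)\le(c+p)(y+p)$ and $p\le c+p$.  Put $y=\mu(\si)$ and
$c=(\mu Q_s)(\si)$, and sum over $\si$.  The linear terms cancel on
each $s$-class.
\end{proof}

We also need an estimate for a single shuffle in which all but $g$ of
the cards start in random order.  This is the labeled exclusion process
on the complete graph, for which cutoff was proved by Patk\'o and
Pete~\cite{pp}.  We require bounds which are uniform in all parameters.
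They follow from the method of~\cite{ds} and Broder's marking argument,
both of which are explained in~\cite{dia}.

\begin{lem}
\label{one}
Let $H\ge2$ and $1\le g\le H$.  Let $\mu$ be a distribution on the
arrangements of $H$ cards which is invariant under permuting a fixed
set of $H-g$ cards.  Let $\mu_t$ be the result of transposing each pair
at rate one for time $t$, and let $\upsilon$ be uniform.
\begin{enumerate}
\item[(i)] If $g\phi_2(H,t)\le1/144$, then
$\chi^2(\mu_t,\upsilon)\le78\,g\phi_2(H,t)$.
\item[(ii)] For all $t\ge0$ we have
$V(\mu_t,\upsilon)\le288\,g\phi_1(H,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta=e^{-Ht}$ and $z=g\phi_2(H,t)=gH\theta^2$.

(i) By convexity we may assume that $\mu$ is uniform on a coset of
$\fS_{H-g}$.  The Plancherel formula gives
$$
\chi^2(\mu_t,\upsilon)=\sum_{\la\vdash H,\ \la\ne(H)}
f^\la m_\la\, e^{-2t\beta_\la}.
$$
Here $f^\la$ is the number of standard tableaux of shape $\la$, and
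$m_\la$ counts those with $1,\dots,H-g$ in the first row.  Also
$\beta_\la=\binom H2-c(\la)$, where $c(\la)$ is the sum of the contents
of $\la$.

Write $\la=(H-k,\bar\la)$.  Then $f^\la\le\binom Hkf^{\bar\la}$ and
$m_\la\le\binom gkf^{\bar\la}$.  Since $\sum(f^{\bar\la})^2\le k!$, the
coefficients $f^\la m_\la$ with a given $k$ add up to at most
$(gH)^k/k!$.  Removing the first row shows that
$c(\la)\le\binom{H-k}2+\binom k2-k$.  Bounding the average content in
each row shows that $c(\la)\le H(H-k-1)/2$.  Hence
$$
\beta_\la\ge\beta_k:=k\max\{H-k+1,\,H/2\}.
$$
Let $t_0=\log(gH)/(2H)$, so that $t_0\le(\log H)/H$ and
$z=e^{-2H(t-t_0)}$.  Using $k!\ge(k/e)^k$ and
$\beta_k\ge kH-k\min\{k,H/2\}$, we get
$$
\frac{(gH)^k}{k!}\,e^{-2t_0\beta_k}
\le\left(\frac ek\,H^{\min\{2k/H,\,1\}}\right)^k\le6^k.
$$
The last inequality is clear for $k\ge H/2$.  For $1\le k\le H/2$ it
holds because $H^{2k/H}/k$ is log-convex in $k$, with values
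$H^{2/H}\le e^{2/e}<2.1$ and $2$ at the endpoints.  Since $\beta_1=H$
and $\beta_k\ge kH/2$, for $z\le1/144$ we obtain
$$
\chi^2(\mu_t,\upsilon)\le6z+\sum_{k\ge2}(6\sqrt z)^k\le78z.
$$

(ii) Write $V=V(\mu_t,\upsilon)$.  By (i) and~\eqref{V} we always have
$V\le\min\{2,288z\}$.  So it remains to show that $V\le288g\theta$.  If
$g>H/2$, then $z\le2(g\theta)^2$ and $V\le\sqrt{576z}\le34g\theta$.

Suppose that $g\le H/2$.  Begin by marking the $H-g$ exchangeable
cards.  Mark any other card when it is transposed with a marked card,
or when an extra rate-one clock attached to it rings.  So at the moment
a card is marked, it is transposed with a uniform choice among itself
and the cards already marked.  By induction, given the history of the
marks and of the positions of the unmarked cards, the marked cards are
in uniformly random order.  Thus $\|\mu_t-\upsilon\|\le\bP(T>t)$, where
$T$ is the time of the last mark.  Now $T=T_1+\dots+T_g$, where the
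$T_u$ are independent exponential variables with rates $u(H-u+1)$.
Conditioning on $T-T_1$ gives
$$
\bP(T>t)\le\theta\,\bE e^{H(T-T_1)}
=\theta\prod_{u=2}^g\frac{u(H-u+1)}{(u-1)(H-u)}
=g\theta\,\frac{H-1}{H-g}\le2g\theta.
$$
So $V\le4g\theta$ by~\eqref{V}.
\end{proof}

\section{The upper bound}
\label{up}

We will apply the averages $Q_s$ starting from the highest point and
working down.  List the points in order of decreasing height, breaking
ties from left to right.  Let $\ell_s$ be the distance from $s$ to the
nearest point listed before it, with $\ell_s=\infty$ for the first
point, and put
$$
g_s=\min\{h_s,\lfloor\ell_s/2\rfloor\}.
$$
A point which is not a peak has a higher neighbor, and so has $g_s=0$.
In our example $g_6=4$ and $g_2=g_9=1$.  Define
$$
S_i(t)=\sum_s g_s\,\phi_i(h_s,t).
$$

\begin{prop}
\label{upper}
For $i=1,2$, if $S_i(t)\le1/144$ then $d_i(t)\le24\sqrt{S_i(t)}$.
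\end{prop}

\begin{proof}
Let $s_1,\dots,s_{2n+1}$ be our list.  Fix a starting placement $\si$
and put
$$
\nu_k=\delta_\si e^{tL}Q_{s_1}\cdots Q_{s_k}.
$$
By Lemma~\ref{comm}, $\nu_{2n+1}$ is constant on the $s$-classes for
every $s$.  So it is unchanged by every switch, and equals $\pi$.

Consider the passage from $\nu_{k-1}$ to $\nu_k$, and write $s=s_k$.
Lemma~\ref{comm} gives
$$
\nu_{k-1}=\mu e^{tL_s}
\quad\text{where}\quad
\mu=\delta_\si e^{t(L-L_s)}Q_{s_1}\cdots Q_{s_{k-1}}.
$$
Here $\mu$ is a probability distribution, and it is constant on
$r$-classes for every point $r$ listed before $s$.

We claim that, on each $s$-class, $\mu$ is invariant under permuting
the partners of some fixed $h_s-g_s$ steps lying on one side of $s$.
This is vacuous if $g_s=h_s$.  Otherwise take $r$ listed before $s$
with $|r-s|=\ell_s$, and suppose first that $r<s$.  Since $h_r\ge h_s$,
there are at most $\lfloor\ell_s/2\rfloor=g_s$ up steps between $r$ and
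$s$.  So at least $h_s-g_s$ of the up steps whose arcs cover $s$ come
before $r$.  Their arcs also cover $r$, and permuting their partners
preserves the $r$-class.  If $r>s$, the same argument applies to down
steps.  This proves the claim.

If $g_s=0$, the claim says that $\nu_{k-1}=\nu_k$.  Otherwise
Lemma~\ref{one} applies to $\mu$ conditioned on any $s$-class of
positive mass.  Since $\nu_k$ is uniform on each $s$-class and gives it
the same mass as $\nu_{k-1}$, summing over classes yields
$$
V(\nu_{k-1},\nu_k)\le288\,g_s\phi_1(h_s,t).
$$
Lemma~\ref{chain} now gives $V(\nu_0,\pi)\le1152\,S_1(t)$, and the case
$i=1$ follows from~\eqref{V}.  If $S_2(t)\le1/144$, then in the same
way
$$
\sum\nu_{k-1}^2\le\big(1+78\,g_s\phi_2(h_s,t)\big)\sum\nu_k^2.
$$
Therefore
$1+\chi^2(\nu_0,\pi)=|\Om|\sum\nu_0^2\le e^{78S_2(t)}\le1+156\,S_2(t)$,
which settles the case $i=2$.
\end{proof}

Next we relate the numbers $g_s$ to excursions.

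\begin{lem}
\label{count}
For $x\ge\ga$ we have
$$
\sum_{s:\ h_s\le x}g_s\le4N(x)\big(2+\log_2N(x)\big).
$$
\end{lem}

\begin{proof}
Suppose that $h_s\le x$ and $1\le w\le g_s$.  The window $[s-w,s+w]$
lies in $[0,2n]$ since $w\le h_s$.  None of its points is higher than
$s$ since $w<\ell_s$.  So its left half contains at least $w/2$ up
steps and its right half at least $w/2$ down steps.  If the minimum
height on the left half is at least that on the right half, then each
of these up steps begins an excursion ending in the window.  Otherwise
each of these down steps ends an excursion beginning in the window.  In
both cases the window contains at least $w/2$ of the excursions counted
by $N(x)$.

Now let $w$ be a power of $2$, and consider the points with $h_s\le x$
and $w\le g_s<2w$.  Any two are at distance at least $2w$, as one sees
from the one listed later.  So their windows share no step, and there
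are at most $2N(x)/w$ such points.  They contribute at most $4N(x)$ to
the sum.  There are none unless $w\le2N(x)$, which leaves at most
$2+\log_2N(x)$ values of $w$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $\delta=1/(2+\ga\tau_i)$ and $t=(1+\delta)\tau_i+u/\ga$ with
$u\ge0$.  For every peak height $x$, inequality~\eqref{tau} gives
$$
\phi_i(x,t)\le e^{-u}\phi_i(x,\tau_i)^{1+\delta}
\le e^{-u}N(x)^{-1-\delta}.
$$
By Lemma~\ref{count}, the sum of $g_s$ over the peaks with
$2^j\le N(h_s)<2^{j+1}$ is at most $8(j+3)2^j$.  So, for an absolute
constant $C$,
$$
S_i(t)\le8e^{-u}\sum_{j\ge0}(j+3)2^{-j\delta}\le Ce^{-u}\delta^{-2}.
$$
Take $u=2\log(2+\ga\tau_i)+A$, where $A$ is large enough in terms of
$\ep$.  Then $d_i(t)\le\ep$ by Proposition~\ref{upper}.  Since
$\delta\tau_i\le1/\ga$, we have $t_i(\ep)\le\tau_i+(u+1)/\ga$ as
required.
\end{proof}

\section{The lower bound}
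\label{low}

In this section the walk starts from the placement $\si_0$ which joins
the first and last steps of every excursion.  These are the dashed arcs
in Figure~\ref{fig}.  We will show that too many of them are still
present at a time slightly before $\tau_i$.

Given a placement, the \emph{interior} of an excursion $E$ is the set
of arcs having both steps in $E$.

\begin{lem}
\label{ind}
The interiors of pairwise disjoint excursions are independent, both
under $\delta_{\si_0}e^{tL}$ and under $\pi$.
\end{lem}

\begin{proof}
A switch removes two arcs and creates two arcs, and all four cover the
common points of the first two.  If it changes the interior of $E$,
then one of the four lies in $E$.  So these common points lie strictly
inside $E$.  Hence a switch changes at most one of the interiors.

An arc covering a point strictly inside $E$ has both steps in $E$, or
only its up step, or only its down step, or passes over all of $E$.
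The interior determines which steps of $E$ belong to arcs of the second
and third kinds.  Since the heights are fixed, it also determines the
number of arcs of the fourth kind.  These data determine which pairs
overlap inside $E$ and what switching them does to the interior.  So
the rate of each change in an interior depends only on that interior.
Thus the interiors evolve as independent Markov chains.  Letting
$t\to\infty$ gives the statement about $\pi$.
\end{proof}

The variance computation in the next proof follows Wilson's
method~\cite{wil}.

\begin{prop}
\label{lower}
Let $t>0$ and $0\le\eta\le1/4$.  Let $E_1,\dots,E_m$ be disjoint
excursions, each of excess at most $\eta/t$.  Suppose $E_k$ has top
$H_k$ and depth $D_k$, and put $R_i=\sum_kD_k\phi_i(H_k,t)$.  Then
$$
d_1(t)\ge1-64\left(\eta+\frac6{R_1}\right)
\quad\text{and}\quad
d_2(t)^2\ge\frac{R_2}{32}.
$$
\end{prop}

\begin{proof}
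Let $\nu=\delta_{\si_0}e^{tL}$.  We first consider one of the
excursions, dropping the index $k$ and writing $\theta=e^{-Ht}$.
Choose a point $s$ of $E$ with height $H$.  Exactly $D$ arcs of $\si_0$
lie in $E$ and cover $s$; call them \emph{special}.  For any placement,
let $Z$ be the number of special arcs it contains.  Let $Y$ be the
number of special arcs each of whose two steps belongs to an arc of the
placement covering $s$.  Define
$$
W=Z-Y/H.
$$
Then $|W|\le D$, and $W$ depends only on the interior of $E$.

The set of arcs counted by $Y$ is constant on each $s$-class, and no
other special arc occurs in that class.  If one of these arcs is
present, then $H-1$ of the switches in $L_s$ remove it.  If it is
absent, then exactly one creates it.  Hence $L_sW=-HW$.  Let $\Gamma$
be the sum, over the switches in $L_s$, of the squared change in $W$.
Since each change is at most $2$ in absolute value,
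$$
\Gamma\le2(HZ+Y)\le2HW+4D.
$$
Run the walk with generator $L_s$ from a placement $\xi$.  At time $u$
the mean of $W$ is $e^{-Hu}W(\xi)$, and its variance $v(u)$ satisfies
$$
v'(u)=-2Hv(u)+\bE\Gamma\le-2Hv(u)+2HDe^{-Hu}+4D.
$$
As $v(0)=0$, this gives $v(t)\le2D(\theta+1/H)$.  Letting $t\to\infty$
and averaging over the $s$-classes, we also find
\begin{equation}
\label{Wpi}
\bE_\pi W=0\quad\text{and}\quad\Var_\pi W\le2D/H.
\end{equation}

By Lemma~\ref{comm}, we obtain $\nu$ by choosing $\xi$ from
$\delta_{\si_0}e^{t(L-L_s)}$ and then running $L_s$ for time $t$.  An
arc which overlaps a special arc but does not cover $s$ uses either a
down step of $E$ before $s$ or an up step of $E$ after $s$.  The number
of such steps is the excess of $E$.  So $L-L_s$ removes a given special
arc at rate at most $\eta/t$, and $\bE(D-Z(\xi))\le\eta D$.
Furthermore
$$
W(\si_0)=D(1-1/H)\ge D/2
\quad\text{and}\quad
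0\le W(\si_0)-W(\xi)\le D-Z(\xi)\le D.
$$
Thus $W(\xi)$ has mean at least $D/4$ and variance at most $\eta D^2$.
Conditioning on $\xi$ gives
\begin{equation}
\label{Wnu}
\bE_\nu W\ge D\theta/4
\quad\text{and}\quad
\Var_\nu W\le2D(\theta+1/H)+\eta D^2\theta^2.
\end{equation}

Now restore the indices and consider $F=\sum_ka_kW_k$.  The terms are
independent by Lemma~\ref{ind}.  For $i=1$ take
$a_k=\min\{1,H_k\theta_k\}$.  Then $a_k\theta_k=\phi_1(H_k,t)$, and
this number bounds both $a_k^2\theta_k$ and $a_k^2/H_k$.
So~\eqref{Wpi} and~\eqref{Wnu} give
$$
\bE_\pi F=0,\quad\Var_\pi F\le2R_1,\quad
\bE_\nu F\ge R_1/4,\quad\Var_\nu F\le4R_1+\eta R_1^2.
$$
Chebyshev's inequality, applied to the event $F\ge R_1/8$, proves the
first bound.  For $i=2$ take $a_k=H_k\theta_k$.  Then
\begin{equation}
\label{F2}
\bE_\pi F=0,\quad\Var_\pi F\le2R_2,\quad\bE_\nu F\ge R_2/4.
\end{equation}
The second bound follows since
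$(\bE_\nu F)^2\le\chi^2(\nu,\pi)\Var_\pi F$ by Cauchy--Schwarz.
\end{proof}

To use this proposition we must find many disjoint excursions of small
excess.

\begin{lem}
\label{family}
Let $x$ be a peak height and $q\ge1$ an integer.  There are disjoint
excursions, each with top at most $x$ and excess less than $q$, whose
depths add up to at least
$$
\frac{q}{q+x}\cdot\frac{N(x)}{1+\log N(x)}.
$$
\end{lem}

\begin{proof}
Consider only the $N=N(x)$ excursions with top at most $x$.  Call one
\emph{good} if its excess is less than $q$, and \emph{bad} otherwise.
Suppose that $m$ of the bad excursions are minimal under containment.
These are disjoint, and each properly contains at least $q$ excursions,
all good.  On the other hand, each lies in at most $x$ excursions,
itself included, because nested excursions have different starting
heights.  So there are at least $qm$ good excursions and at most $xm$
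bad ones.  Thus the number $G$ of good excursions is at least
$qN/(q+x)$.

Let $n_D$ be the number of good excursions of depth $D$.  We have
$1\le D\le N$ and $\sum_{D\le N}1/D\le1+\log N$, so
$Dn_D\ge G/(1+\log N)$ for some $D$.  Excursions of equal depth are
disjoint, since proper containment decreases the depth.  So the good
excursions of depth $D$ form the desired family.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Choose $x$ giving equality in~\eqref{tau}, and put $y=x\tau_i$.  Note
that $\log N(x)\le2y$.  Let $\eta=(1-\ep)/256$, let $A$ be a constant
to be chosen in terms of $\ep$, and set
$$
u=2\log(2+y)+A\quad\text{and}\quad t=\tau_i-u/x.
$$
Since $\log(2+x\tau_i)/x$ decreases with $x$, we have
$u/x\le(2\log(2+\ga\tau_i)+A)/\ga$.  If $t<1/\ga$, then the desired
bound follows from $t_i(\ep)\ge0$.  So assume $t\ge1/\ga$.  It suffices
to show that $d_i(t)>\ep$.

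Apply Lemma~\ref{family} with $q=\lfloor\eta/\tau_i\rfloor+1$.  The
resulting excursions have excess at most $\eta/t$, and
$q/(q+x)\ge\eta/(1+y)$.  Their tops lie in $[\ga,x]$, where
$\phi_i(\cdot,t)$ is decreasing because $t\ge1/\ga$.  Also
$\phi_i(x,t)\ge e^u\phi_i(x,\tau_i)=e^u/N(x)$.  Therefore
$$
R_i\ge\frac{\eta\,e^u}{(1+y)(1+2y)}\ge\frac{\eta\,e^A}{2}.
$$
For large enough $A$, Proposition~\ref{lower} gives $d_i(t)>\ep$.  This
completes the proof of the Mixing Theorem.
\end{proof}

We can now see that the error term in Theorem~\ref{main} has the right
order.  Concatenate $\lceil e^{2x}/x^2\rceil$ copies of the path
$U^xD^x$ for each integer $x$ with $\ga\le x\le2\ga$.  Then $N(x)$ has
order $e^{2x}/x$, and so $\tau_1=\tau_2=1+O(1/\ga)$.  But using all
these copies in Proposition~\ref{lower} gives
$R_i\ge\ga e^{-4\ga(t-1)}$ for $t\ge1$.  Hence
$t_i(\ep)-\tau_i\ge(\log\ga-O_\ep(1))/(4\ga)$ as $\ga\to\infty$.

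\section{Cutoff}
\label{cut}

\subsection{Criteria}

We first identify the spectral gap, which is also determined by
Hanlon's description of the spectrum.  Take a peak of height $\ga$, and
let $\psi$ be the indicator of the arc joining its two adjacent steps.
This arc is removed by $\ga-1$ switches when present and created by one
switch when absent.  So $\psi-1/\ga$ is an eigenfunction of $L$ with
eigenvalue $-\ga$, and
\begin{equation}
\label{gap}
d_1(t)\ge(1-1/\ga)e^{-\ga t}\ge e^{-\ga t}/2.
\end{equation}
On the other hand, Proposition~\ref{upper} shows that
$d_2(t)=O(e^{-\ga t})$ as $t\to\infty$ for a fixed board.  So the
spectral gap is exactly $\ga$.

\begin{thm}
\label{crit}
For any sequence of Ferrers boards and for $i=1,2$, the following are
equivalent.
\begin{enumerate}
\item[(a)] There is cutoff in the distance $d_i$.
\item[(b)] We have $\ga\tau_i\to\infty$.
\item[(c)] We have $\ga\,t_i(1/4)\to\infty$.
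\end{enumerate}
In this case $t_i(\ep)\sim\tau_i$ for all $\ep\in(0,1)$.
\end{thm}

\begin{proof}
Theorem~\ref{main} shows that (b) and (c) are equivalent and imply
$t_i(\ep)\sim\tau_i$, hence (a).  By~\eqref{gap} we always have
$\ga\,t_i(\ep)\ge\log(1/(2\ep))$.  So if $\ga\,t_i(1/4)$ is bounded
along a subsequence, then $t_i(\ep)\ge2t_i(1/4)$ along it for some
fixed $\ep$, and (a) fails.
\end{proof}

Statement (c) is Peres' product condition.  For $d_2$, Chen and
Saloff-Coste~\cite{cs} showed that it characterizes cutoff for all
reversible chains in continuous time, so what is new there is (b) and
the location of the cutoff.  For total variation the product condition
is not sufficient in general; see~\cite[Chapter 18]{lp}.

The criteria become simpler in terms of the single parameter
$$
\kappa=\max_x\ \frac{\ga}{x}\log N(x).
$$
Part (iii) of the next result answers Blumberg's question about the
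orders of the two mixing times.

\begin{cor}
Consider any sequence of Ferrers boards.
\begin{enumerate}
\item[(i)] There is total variation cutoff if and only if
$\kappa\to\infty$.
\item[(ii)] There is chi-squared cutoff if and only if
$\kappa+\log\ga\to\infty$.
\item[(iii)] The times $t_1(1/4)$ and $t_2(1/4)$ have the same order if
and only if $\log\ga=O(1+\kappa)$.
\end{enumerate}
\end{cor}

\begin{proof}
The definitions give $\kappa/2\le\ga\tau_1\le\kappa$ and
$\frac12\max\{\kappa,\log\ga\}\le\ga\tau_2\le\kappa/2+\log\ga$.  By
Theorem~\ref{main} and~\eqref{gap}, $\ga\,t_i(1/4)$ is within constant
factors of $1+\ga\tau_i$.  Now apply Theorem~\ref{crit}.
\end{proof}

\subsection{Discrete time}

The same conclusions hold for $K=I+L/\La$.  In fact we can allow any
$\La\ge\De+n/2$.  This includes $\La=n^2/2$, the chain which picks two
rooks independently and switches them when it can.  We will use the
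following consequence of a theorem of Hermon and
Peres~\cite[Theorem 1.1]{hp}.

\begin{thm}[\cite{hp}]
\label{hp}
There are integers $k(T)\ge T$ with $k(T)\sim T$ and an absolute
constant $C$ with the following property.  For every finite irreducible
reversible chain $K$ and every integer $T\ge1$, the worst-case total
variation distance of $(K^{k(T)}+K^{k(T)+1})/2$ from stationarity
exceeds that of $e^{T(K-I)}$ by at most $CT^{-1/4}$.\qed
\end{thm}

\begin{thm}
\label{disc}
Consider Ferrers boards with $n\to\infty$, and let $\La\ge\De+n/2$.
For $i=1,2$, the mixing time of $K$ in the $i$th distance, at level
$1/4$, has order $\La(\tau_i+1/\ga)$.  There is cutoff if and only if
$\ga\tau_i\to\infty$, and then it occurs at time $\La\tau_i$.
\end{thm}

\begin{proof}
Write $\tilde d_i(k)$ and $k_i(\ep)$ for the distances and mixing times
of $K$.  Every arc covers a peak, and so overlaps at least $\ga-1$
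others.  Thus $\De\ge n(\ga-1)/2\ge n/2$ and $\La\ge n\ga/2$.

Fix $\ep$, and let $t=\max\{t_i(\ep/2),A/\ga\}$ where $A$ is large
enough in terms of $\ep$.  Note that $\La t\to\infty$ and $nt\ge A$.
We claim that
\begin{equation}
\label{kup}
k_i(\ep)\le(1+o(1))\La t.
\end{equation}
For $i=1$, apply Theorem~\ref{hp} with $T=\lceil\La t\rceil$ and
$k=k(T)$.  The chain moves with probability $p=\De/\La$ from every
state.  So the total variation distance between corresponding rows of
$K^k$ and $K^{k+1}$ is at most that between binomial distributions with
parameters $(k,p)$ and $(k+1,p)$.  This is $O((kp(1-p))^{-1/2})$, and
$$
kp(1-p)\ge t\De(\La-\De)/\La\ge nt/4\ge A/4.
$$
So~\eqref{kup} holds in this case.

For $i=2$, write
$1+\chi^2(\delta_\si e^{tL},\pi)=\sum_\beta w_\beta e^{-2t\beta}$,
where $\beta$ runs over the eigenvalues of $-L$ and $w_\beta$ is
$|\Om|$ times the spectral measure at $\si$.  Every switch changes the
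sign of a permutation.  So multiplying eigenfunctions by the sign shows
that $w_\beta=w_{2\De-\beta}$.  If $\beta\le\La$ then
$|1-\beta/\La|\le e^{-\beta/\La}$, and otherwise
$|1-\beta/\La|\le e^{-(n+2\De-\beta)/\La}$.  Hence for $k\ge\La t$,
$$
\tilde d_2(k)^2\le d_2(t)^2+e^{-2nt}\big(1+d_2(t)^2\big),
$$
which proves~\eqref{kup}.

The eigenfunction used for~\eqref{gap} gives
$\tilde d_i(k)\ge\frac12(1-\ga/\La)^k$.  Since $\ga/\La\to0$,
\begin{equation}
\label{klow}
k_i(\ep)\ge(1-o(1))\frac{\La}{\ga}\log\frac1{2\ep}.
\end{equation}
Along a subsequence where $\ga\tau_i$ is bounded, \eqref{kup}
and~\eqref{klow} show that $k_i(1/4)$ has order $\La/\ga$ and that
there is no cutoff.

It remains to prove that $k_i(\ep)\ge(1-o(1))\La\tau_i$ when
$\ga\tau_i\to\infty$.  Take $x$, $t\sim\tau_i$, and the excursions from
the proof of the lower bound in Theorem~\ref{main}, so that $R_i$
exceeds as large a constant as we wish.  We have $e^{tL}=\bE K^M$,
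where $M$ is Poisson with mean $\La t\ge n/2$.  For fixed $\delta>0$,
the event $M<(1-\delta)\La t$ has probability at most
$e^{-\delta^2n/4}$.  For $i=1$ the bound now follows from convexity and
the monotonicity of $\tilde d_1$.  For $i=2$, the function $F$
in~\eqref{F2} satisfies
$$
|F|\le e^{x\tau_2}R_2=\sqrt{xN(x)}\,R_2\le nR_2.
$$
So for large $n$ there is some $k\ge(1-\delta)\La t$ for which $F$ has
mean at least $R_2/8$ under $\delta_{\si_0}K^k$.  Then
$\tilde d_2(k)^2\ge R_2/128>\ep^2$, and we are done.
\end{proof}

\subsection{Two column heights}

Let us see how Theorem~\ref{blu} fits in.  The path of $B(n,f,g)$ is
$U^fD^gU^{n-f}D^{n-g}$, with peaks of heights $f$ and $H=n-g$.
Reversing the path does not change the walk, so we may assume $f\le H$,
which forces $H\ge n/2$.  We have $N(H)=n$, and $N(f)=g$ if $f<H$.
Therefore
$$
\tau_1=\max\left\{\frac{\log g}{f},\ \frac{\log(nH)}{2H}\right\}
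\quad\text{and}\quad
\tau_2=\max\left\{\frac{\log(fg)}{2f},\ \frac{\log(nH)}{2H}\right\}.
$$
Since $\ga=f$, Theorem~\ref{disc} gives the following.

\begin{cor}
Consider $K$ on $B(n,f,g)$, where $2\le f\le n-g$ and $n\to\infty$.
There is chi-squared cutoff if and only if $f\to\infty$.  There is
total variation cutoff if and only if
$\log g+(f/n)\log n\to\infty$.\qed
\end{cor}

If $f=o(n)$ then $\tau_2=\log(fg)/(2f)$, and the three parts of
Theorem~\ref{blu} can be read off from these formulas.  They also cover
the range between parts (ii) and (iii).  For example, suppose that
$f\to\infty$, $f=o(n)$, and $g=f^{\alpha+o(1)}$ with $0<\alpha<1$.
Then there is cutoff in both distances, but the ratio of the two cutoff
times tends to $2\alpha/(1+\alpha)$.

\section{Open questions}
\label{oq}

\subsection{The cutoff window}

The example at the end of Section~\ref{low} shows that the cutoff can
be displaced from $\tau_i$ by order $\log(\ga\tau_i)/\ga$.  It does not
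show that the transition itself takes that long.  Is the total
variation window always $O(1/\ga)$?  If so, one could ask for the limit
profiles.  For the square board the profile was found by
Teyssier~\cite{tey}.

\subsection{Typical starting placements}

Our lower bound starts from the very special placement $\si_0$.  In a
permutation test the walk starts from the data, which are uniformly
distributed under the null hypothesis.  It would be useful to have an
analogue of Theorem~\ref{main} for a uniformly chosen starting
placement.

\subsection{Skew boards}

For doubly truncated data one is led to skew Ferrers boards, where the
walk mixes in polynomial time~\cite{djm}.  The number of available
switches can then depend on the placement, and we know of no substitute
for Lemma~\ref{comm}.  Is the product condition still sufficient for
total variation cutoff?

\end{document}
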